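\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}[1]{\left\Vert #1\right\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Stochastic completeness of graphs: a short proof]
{A short proof of the non-linear characterization of stochastic completeness of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
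Schmidt and Zimmermann characterized stochastic completeness of weighted graphs by semi-linear Liouville properties and by a conservation property of a non-linear resolvent. We give a short, self-contained proof of their theorem in full generality. A single maximum principle, applied on the whole graph, replaces the approximation of the resolvent by finite Dirichlet problems. One affine change of a solution then yields both directions of the theorem, and no linear characterization of stochastic completeness has to be quoted.
\end{abstract}

\maketitle

\section{Introduction}

A weighted graph with Dirichlet Laplacian $L$ is {\em stochastically complete} if its heat semigroup loses no mass, that is, if
$$e^{-tL}1 = 1 \quad \text{for all } t>0.$$
As on manifolds, this can be read off from the formal Laplacian $\cL$. It holds if and only if $-\cL f = f$ has no nontrivial bounded nonnegative solution \cite{KL12}. It is also equivalent to the weak Omori--Yau maximum principle, see \cite{PRS03} for manifolds and \cite{Hua11} for graphs. A detailed treatment is given in \cite[Chapter~7]{KLW21}.

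On manifolds, Grillo, Ishige, Muratori and Punzo \cite{GIM20,GIMP23} showed that the linear equation may be replaced by a semi-linear one, see also \cite{MV13}. Schmidt and Zimmermann \cite{SZ24} obtained a version for graphs. For continuous, strictly increasing $\varphi$ with $\varphi(0)=0$ and a potential $W$ with $\inf W>0$, they define a resolvent $R^{\varphi,W}$ of $\varphi^{-1}\circ\cL + W$ by minimizing an energy. Their main theorem \cite[Theorem~5.1]{SZ24} says that stochastic completeness is equivalent to
$$R^{\varphi,W}(\beta W) = \beta \quad \text{for all } \beta>0,$$
and to each of four Liouville properties for $-\cL f = \varphi(Wf)$. These conditions may be required for all pairs $(\varphi,W)$, or just for one pair with $W$ bounded. A parabolic counterpart was recently found in \cite{BHSW26}.

The only proof of the full theorem that we know of is the original one. It has two parts, and the purpose of this note is to simplify both.

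{\em 1. Minimality of the resolvent.} The energy minimizer has to be compared with supersolutions that may have infinite energy. In \cite{SZ24} this is done by identifying it with a limit of solutions to finite Dirichlet problems. That requires domain monotonicity and the approximation of the non-linear energy by finitely supported functions, which rests on the Banach--Saks theorem and on a quoted lower semicontinuity result. We make the comparison directly on the infinite graph by means of Lemma~\ref{lemma:maximum}, whose proof consists of choosing a test function and completing a square. The outcome, Theorem~\ref{theorem:minimality}, needs the supersolution inequality only at those vertices where the comparison could fail.

{\em 2. Independence of $\varphi$ and $W$.} In \cite{SZ24} one direction is deduced from the Omori--Yau characterization. The other uses the linear Liouville characterization, a truncation, and a stability result based on domination of resolvents. We obtain both directions from one observation. If $f \geq 0$ is a nontrivial bounded solution for some pair, then a large multiple of $\sup f - f$ lies above $R^{\varphi,W}(\beta W)$ for any given pair with bounded $W$. Since stochastic completeness is the conservation property for the pair $(\id,1)$, this proves the main result, Theorem~\ref{theorem:main}.

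On the way we recover the two other main results of \cite{SZ24}, namely Theorems~3.14 and~4.2 there. No result of that paper is used. Apart from elementary analysis, we rely only on the standard facts about the semigroup that are recalled in Subsection~\ref{subsection:semigroup}.

Several ideas are borrowed. The energy functional, its Euler--Lagrange equation, the passage to the limit in Theorem~\ref{theorem:minimality}~(b) and the proof of Theorem~\ref{theorem:fixed pair} are those of \cite{SZ24}. Lemma~\ref{lemma:maximum} is an energy version of the classical fact that subharmonic minorants of potentials are nonpositive (see \cite{FK21} for graphs), and testing with a positive part is the usual method for weak maximum principles. The classical fact was used in \cite{HKPS26} for a short proof of a linear Liouville theorem, together with a linear analogue of the dichotomy in Theorem~\ref{theorem:main}. That argument works with the Green operator and the Riesz decomposition. Finally, looking at a solution only near its supremum is the idea behind the weak Omori--Yau principle \cite{PRS03,Hua11}, and it also underlies the truncation in \cite{SZ24}.

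\section{Preliminaries}

The setting and the notation are those of \cite{KLW21,SZ24}. Graphs need not be connected or locally finite.

\subsection{Graphs and a maximum principle}

Let $X$ be a nonempty countable set and let $m\colon X\to(0,\infty)$. The spaces of all, of bounded and of finitely supported real functions on $X$ are denoted by $C(X)$, $\ell^\infty(X)$ and $C_c(X)$. We write $\delta_x$ for the indicator function of $\{x\}$ and fix finite sets $K_n\nearrow X$.

A {\em graph} over $(X,m)$ is a symmetric map $b\colon X\times X\to[0,\infty)$ that vanishes on the diagonal and satisfies $\deg(x) := \sum_y b(x,y)<\infty$ for every $x$. Its {\em formal Laplacian} is
$$\cL f(x) = \frac1{m(x)}\sum_{y\in X} b(x,y)(f(x)-f(y)).$$
It is defined on the space $\cF \supseteq \ell^\infty(X)$ of all $f$ with $\sum_y b(x,y)|f(y)|<\infty$ for every $x$. The {\em energy} of $f \in C(X)$ is
$$\cQ(f) = \frac12\sum_{x,y\in X} b(x,y)(f(x)-f(y))^2.$$
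We put $\cD = \{f \mid \cQ(f)<\infty\} \supseteq C_c(X)$ and write $\cQ(\cdot,\cdot)$ for the associated bilinear form on $\cD$. The subspace $\cD_0$ consists of all $u\in\cD$ that admit $u_n\in C_c(X)$ with $u_n\to u$ pointwise and $\cQ(u-u_n)\to0$.

For $u \in \cD$ the Cauchy--Schwarz inequality gives $\sum_y b(x,y)|u(x)-u(y)|<\infty$, so $\cD\subseteq\cF$. The symmetry of $b$ gives $\cQ(u,\delta_x) = \cL u(x)m(x)$, and by linearity we have {\em Green's formula}
\begin{equation}\label{eq:green}
 \cQ(u,\eta) = \sum_{x\in X}\cL u(x)\eta(x)m(x), \qquad u\in\cD,\ \eta\in C_c(X).
\end{equation}

All comparisons in this note come from the next lemma. Its point is that $w$ need neither have finite energy nor attain its supremum.

\begin{lemma}[Maximum principle]\label{lemma:maximum}
Let $w\in\cF$ satisfy $\cL w<0$ on $\{w>0\}$. If $w\leq u$ for some $u\in\cD_0$, then $w\leq0$.
\end{lemma}

\begin{proof}
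Choose $u_n\in C_c(X)$ as in the definition of $\cD_0$ and put
$$e_n = |u-u_n|, \qquad \eta_n = (w-e_n)_+.$$
Then $e_n\to0$ pointwise and $\cQ(e_n)\leq\cQ(u-u_n)\to0$. Where $u_n$ vanishes we have $w\leq|u| = e_n$, so $\eta_n\in C_c(X)$. The function $e_n+\eta_n = \max\{e_n,w\} \in \cD$ lies above $w$ and equals $w$ on $\{\eta_n>0\}$. Hence $\cL(e_n+\eta_n)\leq\cL w$ on this set, and \eqref{eq:green} gives
\begin{align*}
 \sum_{x\in X}(-\cL w(x))\,\eta_n(x)m(x) &\leq -\cQ(e_n+\eta_n,\eta_n)\\
 &= \tfrac14\cQ(e_n) - \cQ(\eta_n+\tfrac12e_n) \leq \tfrac14\cQ(e_n)\to0.
\end{align*}
All terms of the sum are nonnegative because $\{\eta_n>0\}\subseteq\{w>0\}$. If $w(x)>0$ for some $x$, then the term at $x$ converges to $-\cL w(x)w(x)m(x)>0$, a contradiction.
\end{proof}

\subsection{The semigroup and stochastic completeness}\label{subsection:semigroup}

The restriction of $\cQ$ to $\cD_0\cap\ell^2(X,m)$ is a Dirichlet form on $\ell^2(X,m)$, see \cite[Chapter~1]{KLW21}. Let $L \geq 0$ be its self-adjoint operator. The operators $e^{-tL}$ preserve positivity and map the set $B = \{g\in\ell^2(X,m)\mid 0\leq g\leq1\}$ into itself. One defines
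$$e^{-tL}1(x) = \sup_{g\in B}e^{-tL}g(x) = \lim_{n\to\infty}e^{-tL}1_{K_n}(x) \in [0,1].$$
The two expressions agree because every $g \in B$ is the $\ell^2$-limit of $g1_{K_n} \leq 1_{K_n}$. Since $e^{-sL}B\subseteq B$ for $s>0$, the function $t\mapsto e^{-tL}1(x)$ is nonincreasing.

\begin{definition}[Stochastic completeness]
The graph $b$ over $(X,m)$ is {\em stochastically complete} if $e^{-tL}1=1$ for every $t>0$.
\end{definition}

\section{The resolvent of a non-linear Schr\"odinger operator}

Let $\cI$ denote the set of continuous, strictly increasing $\varphi\colon\IR\to\IR$ with $\varphi(0)=0$, and let $\cA = \{W\in C(X)\mid\inf W>0\}$. In this section and the next, $\varphi\in\cI$ and $W\in\cA$ are fixed.

The domain of $\varphi^{-1}\circ\cL+W$ is the set $\cF_\varphi$ of all $g\in\cF$ for which $\cL g$ takes values in $\varphi(\IR)$. For $g\in\cF_\varphi$ and $f \in C(X)$ we have
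\begin{equation}\label{eq:translation}
 \varphi^{-1}(\cL g)+Wg\geq f \quad\Longleftrightarrow\quad \cL g\geq\varphi(f-Wg),
\end{equation}
and the same holds with equalities. Any $g\in\cF$ with $\cL g=\varphi(f-Wg)$ automatically belongs to $\cF_\varphi$. We work with the form on the right, which makes sense on all of $\cF$.

\subsection{Finitely supported functions}

Let $\Phi(s) = 2\int_0^s\varphi(t)\,dt$. This function is nonnegative and strictly convex, and $\Phi(s)\to\infty$ as $|s|\to\infty$. Following \cite{SZ24}, for $f\in C_c(X)$ we consider $\cE_f\colon\cD_0\to[0,\infty]$,
$$\cE_f(u) = \cQ(u)+\sum_{x\in X}\Phi\big(f(x)-W(x)u(x)\big)\frac{m(x)}{W(x)}.$$
The direct method provides a minimizer.

\begin{proposition}[Dirichlet resolvent]\label{proposition:existence}
The functional $\cE_f$ has exactly one minimizer $Rf = R^{\varphi,W}f\in\cD_0$, and
\begin{equation}\label{eq:resolvent}
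 \cL Rf = \varphi(f-WRf).
\end{equation}
Moreover, $R0=0$, and $Rf\leq Rf'$ whenever $f\leq f'$ in $C_c(X)$.
\end{proposition}

\begin{proof}
Let $I = \inf\cE_f\leq\cE_f(0)<\infty$ and let $(u_n)$ be a minimizing sequence. By the growth of $\Phi$ it is bounded at each vertex, so we may assume that it converges pointwise to some $u$. The parallelogram law and the convexity of $\Phi$ give
$$\tfrac14\cQ(u_n-u_k)\leq\tfrac12\cE_f(u_n)+\tfrac12\cE_f(u_k)-I\to0 \quad\text{as } n,k\to\infty.$$
By Fatou's lemma, $u \in \cD$ and $\cQ(u-u_n)\to0$. Pick $v_n\in C_c(X)$ with $\cQ(u_n-v_n)\leq1/n$ and $|u_n-v_n|\leq1/n$ on $K_n$. This sequence shows $u\in\cD_0$, and Fatou's lemma gives $\cE_f(u)\leq I$. The minimizer is unique by strict convexity, and clearly $R0=0$. Differentiating $t\mapsto\cE_f(u+t\delta_x)$ at $0$ yields
$$\cQ(u,\delta_x) = \varphi\big(f(x)-W(x)u(x)\big)m(x),$$
which is \eqref{eq:resolvent} by Green's formula.

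If $f\leq f'$, then $w = Rf-Rf'\in\cD_0$ satisfies
$$\cL w = \varphi(f-WRf)-\varphi(f'-WRf')<0 \quad\text{on } \{w>0\}.$$
Hence $w\leq0$ by Lemma~\ref{lemma:maximum}.
\end{proof}

\subsection{The extended resolvent}

As in \cite{SZ24}, for $0\leq f\in C(X)$ we set
$$Rf(x) = \sup\{Rk(x)\mid k\in C_c(X),\ 0\leq k\leq f\}\in[0,\infty].$$
By monotonicity this agrees with the previous definition if $f \in C_c(X)$. Every such $k$ is eventually below $f1_{K_n}$, so $R(f1_{K_n})\nearrow Rf$.

\begin{theorem}[Minimality]\label{theorem:minimality}
Let $0\leq f\in C(X)$.
\begin{enumerate}[(a)]
 \item If $0\leq g\in\cF$ satisfies $\cL g\geq\varphi(f-Wg)$ on $\{g<Rf\}$, then $Rf\leq g$.
 \item If $Rf$ is finite everywhere, then $Rf\in\cF_\varphi$ and \eqref{eq:resolvent} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(a): Let $k\in C_c(X)$ with $0\leq k\leq f$ and put $w = Rk-g$. Then $w\leq Rk\in\cD_0$. On $\{w>0\}$ we have $g<Rk\leq Rf$, and therefore
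$$\cL w\leq\varphi(k-WRk)-\varphi(f-Wg)<0.$$
Lemma~\ref{lemma:maximum} gives $Rk\leq g$. Now take the supremum over $k$.

(b): For $u_n = R(f1_{K_n})$ and $x\in K_n$, equation \eqref{eq:resolvent} says
$$\sum_{y\in X}b(x,y)u_n(y) = \deg(x)u_n(x)-m(x)\varphi\big(f(x)-W(x)u_n(x)\big).$$
By monotone convergence and the continuity of $\varphi$, the same identity holds for $Rf$ at every $x$. Its right side is finite, so $Rf\in\cF$ and the claim follows.
\end{proof}

Let $\beta>0$. We apply the theorem with $f=\beta W$ and the constant function $g=\beta$ and obtain
\begin{equation}\label{eq:level}
 0\leq R(\beta W)\leq\beta, \qquad \cL R(\beta W) = \varphi\big(W(\beta-R(\beta W))\big).
\end{equation}

\section{The conservation property and bounded (super)solutions}

For a fixed pair $(\varphi,W)$, minimality links the resolvent to the Liouville properties. The following is \cite[Theorem~4.2]{SZ24}.

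\begin{theorem}[Liouville properties for a fixed pair]\label{theorem:fixed pair}
These five statements are equivalent.
\begin{enumerate}[(i)]
 \item $R^{\varphi,W}(\beta W)=\beta$ for every $\beta>0$.
 \item If $0\geq g\in\ell^\infty(X)\cap\cF_\varphi$ and $\varphi^{-1}(\cL g)+Wg=0$, then $g=0$.
 \item If $0\geq g\in\ell^\infty(X)\cap\cF_\varphi$ and $\varphi^{-1}(\cL g)+Wg\geq0$, then $g=0$.
 \item If $g\in\ell^\infty(X)\cap\cF_\varphi$ and $\varphi^{-1}(\cL g)+Wg\geq0$, then $g\geq0$.
 \item If $0\leq f\in\ell^\infty(X)$ and $-\cL f=\varphi(Wf)$, then $f=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (iv): Let $\beta>\av{g}_\infty$. Then $g+\beta\geq0$, and by \eqref{eq:translation}
$$\cL(g+\beta)\geq\varphi(-Wg) = \varphi\big(\beta W-W(g+\beta)\big).$$
Theorem~\ref{theorem:minimality}~(a) gives $g+\beta\geq R(\beta W)=\beta$.

(iv) $\Rightarrow$ (iii) $\Rightarrow$ (ii): Each is a special case of the one before.

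(ii) $\Rightarrow$ (v): The function $g=-f$ satisfies $\cL g=\varphi(-Wg)$, so (ii) applies to it.

(v) $\Rightarrow$ (i): By \eqref{eq:level} we can apply (v) to $f=\beta-R(\beta W)$.
\end{proof}

\section{Stochastic completeness and the semi-linear equation}

We first check that stochastic completeness is the conservation property for $\varphi=\id$ and $W=1$.

\begin{lemma}[The linear case]\label{lemma:linear}
The graph $b$ over $(X,m)$ is stochastically complete if and only if $R^{\id,1}1=1$.
\end{lemma}

\begin{proof}
For $k\in C_c(X)$ the function $u=(L+1)^{-1}k\in\cD_0$ satisfies $\cQ(u,\delta_x) = (k(x)-u(x))m(x)$ for all $x$, that is, $\cL u=k-u$. By \eqref{eq:resolvent}, both functions $w=\pm(u-R^{\id,1}k)\in\cD_0$ solve $\cL w=-w$. Hence $u=R^{\id,1}k$ by Lemma~\ref{lemma:maximum}. We take $k=1_{K_n}$ and use $(L+1)^{-1}=\int_0^\infty e^{-t}e^{-tL}\,dt$. Monotone convergence gives
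$$R^{\id,1}1(x) = \int_0^\infty e^{-t}\,e^{-tL}1(x)\,dt.$$
Since $e^{-tL}1(x)$ is at most $1$ and nonincreasing in $t$, the integral equals $1$ exactly when $e^{-tL}1(x)=1$ for all $t>0$.
\end{proof}

\begin{theorem}[Schmidt--Zimmermann]\label{theorem:main}
Let {\rm (P)} be any one of the five statements in Theorem~\ref{theorem:fixed pair}. Then the following are equivalent.
\begin{enumerate}[(i)]
 \item The graph $b$ over $(X,m)$ is stochastically complete.
 \item {\rm (P)} holds for every $\varphi\in\cI$ and every $W\in\cA$.
 \item {\rm (P)} holds for some $\varphi\in\cI$ and some $W\in\cA\cap\ell^\infty(X)$.
\end{enumerate}
If these conditions fail, then
\begin{equation}\label{eq:zero}
 \inf_{x \in X} R^{\varphi,W}(\beta W)(x)=0 \quad\text{for all } \varphi\in\cI,\ W\in\cA\cap\ell^\infty(X),\ \beta>0.
\end{equation}
\end{theorem}

The versions with mixed quantifiers (one $\varphi$ and all $W$, or all $\varphi$ and one bounded $W$) follow from (ii) and imply (iii). Thus the theorem contains every equivalence of \cite[Theorem~5.1]{SZ24}.

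\begin{proof}
By Theorem~\ref{theorem:fixed pair} the choice of (P) does not matter. We claim:
\begin{center}
 {\em If {\rm (P)} fails for some pair $(\psi,V)\in\cI\times\cA$, then \eqref{eq:zero} holds.}
\end{center}
Indeed, in this case there is $0\leq f\in\ell^\infty(X)$ with $-\cL f=\psi(Vf)$ and $s:=\sup f>0$. Put $V_0 = \inf V$. Given $\varphi,W,\beta$ as in \eqref{eq:zero}, choose $A$ so large that
$$As/2\geq\beta \quad\text{and}\quad A\psi(V_0s/2)\geq\varphi(\beta\av{W}_\infty),$$
and let $g=A(s-f)$. Then $g$ is bounded and $\inf g=0$. On the set $\{g<R^{\varphi,W}(\beta W)\}$ we have $g<\beta$ by \eqref{eq:level}, hence $f>s/2$, and hence
$$\cL g = A\psi(Vf)\geq A\psi(V_0s/2)\geq\varphi(\beta\av{W}_\infty)\geq\varphi(\beta W-Wg).$$
Theorem~\ref{theorem:minimality}~(a) gives $0 \leq R^{\varphi,W}(\beta W)\leq g$, which proves the claim.

(i) $\Rightarrow$ (ii): If (P) failed for some pair, the claim would give $\inf R^{\id,1}1=0$. This contradicts Lemma~\ref{lemma:linear}.

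(ii) $\Rightarrow$ (iii): Take $\varphi=\id$ and $W=1$.

(iii) $\Rightarrow$ (i): If (i) fails, then (P) fails for $(\id,1)$ by Lemma~\ref{lemma:linear}. The claim gives \eqref{eq:zero}, which rules out (iii). This also proves the last statement.
\end{proof}

We also recover \cite[Corollary~5.2]{SZ24} and find the supremum of the maximal solutions. In particular, there are infinitely many of them, as on manifolds \cite[Theorem~1.1]{GIMP23}.

\begin{corollary}[Maximal solutions]
Suppose that $b$ over $(X,m)$ is not stochastically complete. Let $\varphi\in\cI$, $W\in\cA\cap\ell^\infty(X)$ and $\beta>0$. Then $f_\beta=\beta-R^{\varphi,W}(\beta W)$ is the largest solution of $-\cL f=\varphi(Wf)$ with $0\leq f\leq\beta$, and $\sup f_\beta=\beta$.
\end{corollary}

\begin{proof}
By \eqref{eq:level} it is such a solution, and by \eqref{eq:zero} its supremum is $\beta$. If $f$ is another one, Theorem~\ref{theorem:minimality}~(a) with $g=\beta-f$ gives $R^{\varphi,W}(\beta W)\leq\beta-f$.
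\end{proof}

\begin{remark}
Although the resolvent is not homogeneous, it suffices to check $R(\beta W)=\beta$ for a single $\beta>0$, even if $W$ is unbounded. To see this, let $f \geq 0$ be a bounded solution of $-\cL f=\varphi(Wf)$ with $s=\sup f>0$, and put $g=\max\{s,\beta\}-f\geq0$. Then $f\geq\beta-g$, so $\cL g=\varphi(Wf)\geq\varphi(\beta W-Wg)$. Theorem~\ref{theorem:minimality}~(a) gives $\inf R(\beta W)\leq\inf g=(\beta-s)_+<\beta$.
\end{remark}

\begin{thebibliography}{BHSW26}

\bibitem[BHSW26]{BHSW26} D.~Bianchi, B.~Hua, A.~G.~Setti and R.~K.~Wojciechowski, {\em Nonlinear parabolic characterizations of stochastic completeness at infinity on weighted graphs}, arXiv:2608.11931.

\bibitem[FK21]{FK21} F.~Fischer and M.~Keller, {\em Riesz decompositions for Schr\"odinger operators on graphs}, J. Math. Anal. Appl. 495 (2021).

\bibitem[GIM20]{GIM20} G.~Grillo, K.~Ishige and M.~Muratori, {\em Nonlinear characterizations of stochastic completeness}, J. Math. Pures Appl. 139 (2020), 63--82.

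\bibitem[GIMP23]{GIMP23} G.~Grillo, K.~Ishige, M.~Muratori and F.~Punzo, {\em A general nonlinear characterization of stochastic incompleteness}, arXiv:2301.07942.

\bibitem[HKPS26]{HKPS26} P.~Hake, M.~Keller, F.~Pogorzelski and M.~Schmidt, {\em A Liouville theorem for domains in graphs}, arXiv:2607.17814.

\bibitem[Hua11]{Hua11} X.~Huang, {\em Stochastic incompleteness for graphs and weak Omori--Yau maximum principle}, J. Math. Anal. Appl. 379 (2011), 764--782.

\bibitem[KL12]{KL12} M.~Keller and D.~Lenz, {\em Dirichlet forms and stochastic completeness of graphs and subgraphs}, J. Reine Angew. Math. 666 (2012), 189--223.

\bibitem[KLW21]{KLW21} M.~Keller, D.~Lenz and R.~K.~Wojciechowski, {\em Graphs and discrete Dirichlet spaces}, Grundlehren der mathematischen Wissenschaften 358, Springer, 2021.

\bibitem[MV13]{MV13} L.~Mari and D.~Valtorta, {\em On the equivalence of stochastic completeness and Liouville and Khas'minskii conditions in linear and nonlinear settings}, Trans. Amer. Math. Soc. 365 (2013), 4699--4727.

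\bibitem[PRS03]{PRS03} S.~Pigola, M.~Rigoli and A.~G.~Setti, {\em A remark on the maximum principle and stochastic completeness}, Proc. Amer. Math. Soc. 131 (2003), 1283--1288.

\bibitem[SZ24]{SZ24} M.~Schmidt and I.~Zimmermann, {\em A non-linear characterization of stochastic completeness of graphs}, arXiv:2403.15125.

\end{thebibliography}

\end{document}
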